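\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheoremstyle{st}{12pt}{12pt}{\itshape}{}{\bfseries}{.}{ }{(\thmnumber{#2})\thmname{ #1}\thmnote{ (#3)}}
\newtheoremstyle{df}{12pt}{12pt}{}{}{\bfseries}{.}{ }{(\thmnumber{#2})\thmname{ #1}}
\theoremstyle{st}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{df}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{exs}[equation]{Examples}
\newtheorem{rem}[equation]{Remark}
\newcommand{\re}[1]{\textbf{(\ref{#1})}}
\newcommand{\C}{\mathbb C}
\newcommand{\Pj}{\mathbb P}
\newcommand{\co}{\mathcal O}
\newcommand{\cx}{\mathcal X}
\newcommand{\ch}{\mathcal H}
\newcommand{\cp}{\mathcal P}
\newcommand{\mbar}{\overline M}
\newcommand{\vir}{\mathrm{vir}}
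\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\sh}{sh}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\LARGE\bf On the quantum cohomology of a zero locus,}\smallskip\\
{\LARGE\bf beyond the ambient classes}
\bigskip

Many of the varieties whose quantum cohomology one would like to know are zero loci. That is, $X$ is cut out of a flag variety $Y$, or a bundle of flag varieties, by a section of a globally generated homogeneous bundle $V$. Complete intersections, their varieties of linear subspaces, the Fano varieties of Mukai and K\"uchle, and the standard resolutions of degeneracy loci all arise in this way. The main tool for studying them is the quantum Lefschetz principle \cite{ko,giv,kim,cog}, which trades the Gromov-Witten invariants of $X$ for those of $Y$ twisted by $V$. But it applies only to \emph{ambient} classes, those restricted from $Y$. When $V$ is not ample, the remaining classes can occur in many degrees, and they often make up most of the cohomology.

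One reason to want the missing part comes from Brill-Noether theory. Bertram and Thaddeus \cite{bt} computed much of the quantum product of the symmetric product $C_d$ of a curve by reducing it, in degrees 1 and 2, to intersection numbers on the variety $G^1_d$ of pencils. One may ask for such a reduction in every degree, and for every variety of linear series $G^r_d$. These are zero loci in Grassmann bundles over the Jacobian. The cohomology of $C_d=G^0_d$ is entirely ambient, but that of $G^r_d$ generally is not.

A second reason is birational. The irrationality criteria of Katzarkov, Kontsevich, Pantev and Yu \cite{kkpy} depend on how the transcendental cohomology is distributed among the eigenspaces of quantum multiplication. For a zero locus in a flag variety, no transcendental class is ambient.

For complete intersections in projective space, the non-ambient classes have been treated by Beauville \cite{be}, by Hu \cite{hu}, and in all genera by Arg\"uz, Bousseau, Pandharipande and Zvonkine \cite{abpz}. Maulik and Ranganathan \cite{mr} extend the degeneration method to many toric complete intersections. Other examples have been handled case by case, using symmetry or monodromy \cite{bgmp,bbp}. We know of no general method for bundles of higher rank.

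This paper gives one. It turns out that the twisted theory of $Y$ does remember the non-ambient classes of $X$, provided that it is taken equivariantly. The results are these.

\begin{itemize}
\item Let $Y$ be a product of Grassmannians, or any compact Hermitian symmetric space. Then the \emph{entire} small quantum ring of $X$ is given by classical intersection numbers, with coefficients read off from the twisted invariants of $Y$. For an arbitrary flag variety $Y$, this is true of all invariants with at most two non-ambient insertions, and so of the quantum connection on all of $H^*(X)$ (Theorem \ref{main} and Corollary \ref{qc}).

\item Quantum Lefschetz discards the ideal $N\subset H^*(Y)$ annihilated by the Euler class of $V$. For $X\subset Y$, the quantum connection on the vanishing cohomology of $X$ is a direct sum of subquotients of this ideal (Theorem \ref{van}).

\item Let $X$ be a Fano zero locus in a Grassmannian, cut out by a polynomial functor of the dual tautological bundle, with $-K_X$ at least twice the Pl\"ucker class. Then all eigenvalues on the vanishing cohomology come from the degenerate solutions of an explicit system of equations (Theorem \ref{bethe}).

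\item On every $G^r_d$ of a general curve, every genus 0 invariant, with any number of arbitrary insertions, is reduced to intersection numbers over the varieties $G^s_d$. Quantum multiplication by the tautological divisor is found in closed form for $d\geq g-1$ (Corollary \ref{bn}).
\end{itemize}

The limits of these results should be stated too. Everything is in genus 0. For general zero loci, four or more non-ambient insertions are not treated. For $d<g-1$, the coefficients in the reduction come from a finite computation rather than a closed formula. The comparison with Seiberg-Witten theory which motivated \cite{bt} is not addressed.

Section 1 fixes the setting. Section 2 studies the fibered powers of the universal zero locus, and contains the injectivity statement on which everything rests. Section 3 deduces the main theorem. The vanishing cohomology is described in section 4, and its eigenvalues in section 5. Section 6 treats degeneracy loci. Section 7 explains where the ideas come from, and why the main theorem needs a hypothesis.

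Coefficients are rational, except in sections 4 and 5, where they are complex. Homology is Borel-Moore homology, and $H^G_*$ is its equivariant version \cite{eg}. The Euler class is written $\eu$.

\section{Preliminaries on zero loci}

Let $G$ be a connected reductive complex group and $Y=G/P$ a flag variety. Let $U$ be a finite-dimensional $G$-module, and $V$ an equivariant quotient bundle of $U\otimes\co_Y$. For example, $V$ may be any globally generated homogeneous bundle, with $U=H^0(V)$. We assume that \emph{$G$ contains a central $\C^\times$ acting on $U$ by scalar multiplication}. This is arranged by passing to $G\times\C^\times$.

Let $B$ be a smooth projective variety, possibly a point, and $\cp\to B$ a principal $G$-bundle. For a $G$-space $T$ write $T_B=\cp\times_GT$; any class in $H^*_G(T)$ gives one on $T_B$. Fix a section $s$ of $U_B$, that is, an equivariant map $\cp\to U$. It induces a section of $V_B$ on $Y_B$. We suppose that this section is transverse to zero, and call its zero locus $X$.

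For $\beta\in H_2(Y;\mathbb Z)$, let $\mbar_{0,n}(X,\beta)$ be the space of stable maps to $X$ which lie in a fiber of $Y_B\to B$ and have class $\beta$ there. The invariants $\langle a_1,\dots,a_n\rangle_\beta$ and the quantum product $*$ are defined using these spaces. Thus curve classes are recorded by their images in $H_2(Y)$. If $B$ contains no rational curves, every genus 0 stable map is counted.

The space $\mbar_{0,n}(Y,\beta)$ is a smooth proper orbifold \cite{fp}. Since $V$ is globally generated, the spaces $H^0(\Sigma,f^*V)$ form an equivariant bundle $V_\beta$ on it.

\begin{prop}[Kim-Kresch-Pantev \cite{kkp}]\label{kkp}
The space $\mbar_{0,n}(X,\beta)$ is the zero locus in $\mbar_{0,n}(Y,\beta)_B$ of the section of $(V_\beta)_B$ induced by $s$. Its virtual class is the localized Euler class of that section. \qed
\end{prop}

This is the only property of stable maps needed for the main theorem, so we isolate it.

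\begin{defn}\label{datum}
An \emph{$n$-pointed incidence datum} consists of a smooth proper $G$-variety or $G$-orbifold $T$, an equivariant map $\rho=(\rho_1,\dots,\rho_n):T\to Y^n$, and a map of equivariant bundles $U\otimes\co_T\to V_T$. It is required that if $u\in U$ maps to zero in the fiber of $V_T$ at $t$, then $u$ vanishes at each $\rho_i(t)$ as a section of $V$.

The section $s$ then cuts out a locus $X_T\subset T_B$, with a localized Euler class $[X_T]^\vir$ and maps $\rho_i:X_T\to X$. For $\alpha\in H^*_G(T)$ and $a_i\in H^*(X)$, put
\[
\langle a_1,\dots,a_n\rangle_{T,\alpha}=\int_{[X_T]^\vir}\alpha\,\prod_i\rho_i^*a_i .
\]
The \emph{shadow} of $(T,\alpha)$ is the class
\[
\sh(T,\alpha)=\rho_*\bigl(\alpha\eu(V_T)\bigr)\in H^*_G(Y^n).
\]
It does not involve $X$.
\end{defn}

\begin{exs}\label{data}
(i) Take $T=\mbar_{0,n+l}(Y,\beta)$ and $V_T=V_\beta$, and let $\rho$ be evaluation at the first $n$ points. Let $\alpha$ be a product of cotangent classes $\psi_i$ and classes pulled back from $H^*_G(Y)$ at the last $l$ points. By \re{kkp}, $\langle a_1,\dots,a_n\rangle_{T,\alpha}$ is a descendant invariant of $X$ with $n$ arbitrary insertions and $l$ ambient ones. (Classes from $B$ can be absorbed into $a_1$.) The shadow records the corresponding equivariant twisted invariants of $Y$. Torus localization computes it as a finite sum over trees \cite{ko}.

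(ii) Let $O\subset Y^n$ be a $G$-orbit. The elements of $U$ vanishing at all $n$ points form an equivariant subbundle $K_O\subset U\otimes\co_O$. This embeds $O$ in the product of $Y^n$ with a Grassmannian of $U$. Let $T_O$ be an equivariant resolution of the closure which is an isomorphism over $O$. Give it the universal quotient bundle, which extends $U/K_O$.

(iii) Take $T=Y\times Y$ and $V_T=\rho_1^*V\oplus\rho_2^*V$. If $B$ is a point, $[X_T]^\vir=[X\times X]$.
\end{exs}

\section{The universal zero locus}

For $u\in U$ let $X_u\subset Y$ be its zero locus, which may be singular or of excess dimension. Put
\[
Z_n=\{(y_1,\dots,y_n,u)\in Y^n\times U \mid y_1,\dots,y_n\in X_u\}.
\]
Then $\cx=Z_1$ is a vector bundle over $Y$, and $Z_n$ is its $n$th fibered power over $U$. The inclusion of $Z_n$ in $Y^n\times U$ induces
\[
i_*:H^G_*(Z_n)\longrightarrow H^G_*(Y^n\times U)=H^*_G(Y^n).
\]

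\begin{defn}
Call $n$ \emph{admissible} if one of the following holds:
\begin{itemize}
\item[(A)] $G$ has finitely many orbits on $Y^n$;
\item[(B)] $G$ has finitely many orbits on $U$, and $H_*(X_u)\to H_*(Y)$ is injective for all $u\in U$.
\end{itemize}
\end{defn}

By the Bruhat decomposition, $n=2$ is always admissible. If the unipotent radical of $P$ is abelian, so that $Y$ is a compact Hermitian symmetric space, then $Y\times Y$ is spherical \cite{li}. In that case $P$ has finitely many orbits on $Y^2$, and $n=3$ is admissible. For a Grassmannian this is the classical fact that three subspaces have only finitely many relative positions. Condition (B) makes every $n$ admissible, and will be used in section 6.

Define the \emph{strata} of $Y^n\times U$ to be the sets $O\times U$ in case (A), and $Y^n\times O$ in case (B), where $O$ runs over the orbits. Order them as $\Sigma_1,\Sigma_2,\dots$ so that each $F_j=\Sigma_1\cup\dots\cup\Sigma_j$ is closed.

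\begin{prop}\label{inj}
If $n$ is admissible, then $i_*$ is injective, and for each $j$ there is an exact sequence
\[
0\to H^G_*(Z_n\cap F_{j-1})\to H^G_*(Z_n\cap F_j)\to H^G_*(Z_n\cap\Sigma_j)\to0 .
\]
\end{prop}

\begin{proof}
We first claim that, for each stratum $\Sigma$, the map $H^G_*(Z_n\cap\Sigma)\to H^G_*(\Sigma)$ is injective, and both groups vanish in odd degrees. Write the orbit as $O=G/H$.

In case (A), $Z_n\cap\Sigma$ and $\Sigma$ are the bundles $K_O$ and $U\otimes\co_O$. Both groups are therefore $H^*(BH)$ up to an even shift, and the map is multiplication by $\eu(U/K_O)$. Restriction to a maximal torus of $H$ embeds $H^*(BH)$ in a polynomial ring with generators of degree 2. This torus contains the central $\C^\times$, which acts trivially on $Y$ and with weight 1 on $U$. So its weights on $U/K_O$ are nonzero, and their product is not a zero-divisor.

In case (B), let $H$ be the stabilizer of $u$. Up to an even shift, the map is $H^H_*(X_u^n)\to H^H_*(Y^n)$. By hypothesis and the K\"unneth formula, $H_*(X_u^n)$ injects into $H_*(Y^n)$, so both lie in even degrees. Let $H^\circ$ be the identity component. For both spaces, the spectral sequence from $H^*(BH^\circ)\otimes H_*(\,\cdot\,)$ to $H_*^{H^\circ}(\,\cdot\,)$ degenerates by parity. The map is injective on these pages, hence on the abutments. Taking invariants under $H/H^\circ$ proves the claim.

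Now use induction on $j$. The long exact sequences for $F_{j-1}\subset F_j$ and for $Z_n\cap F_{j-1}\subset Z_n\cap F_j$ have no odd terms, so they break into short exact sequences. The second sequence maps to the first, injectively on both outer terms, and therefore injectively in the middle.
\end{proof}

An incidence datum determines classes on $Z_n$, as follows. Identify $H^G_*(Z_n)$ with the equivariant cohomology of $Y^n\times U$ with supports in $Z_n$. On $T\times U$, the bundle $V_T$ has a tautological section. Let $\vartheta_T$ be the pull-back of the Thom class by this section. It is supported on the zeros of the section, which $\rho\times1$ carries into $Z_n$. So we may put
\[
\Gamma(T,\alpha)=(\rho\times1)_*(\alpha\,\vartheta_T)\in H^G_*(Z_n).
\]
Forgetting supports turns $\vartheta_T$ into $\eu(V_T)$. Hence
\begin{equation}\label{shadow}
i_*\Gamma(T,\alpha)=\sh(T,\alpha).
\end{equation}

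\begin{prop}\label{span}
In case {\rm (A)}, $H^G_*(Z_n)$ is spanned by the classes $\Gamma(T_O,\alpha)$, where $O$ runs over the orbits and $\alpha$ over the algebraic classes in $H^*_G(T_O)$.
\end{prop}

\begin{proof}
Let $\Sigma_j=O\times U$. The class $\Gamma(T_O,\alpha)$ comes from $Z_n\cap F_j$, and its restriction to $Z_n\cap\Sigma_j$ is $\alpha|_O\cap[K_O]$. The rational cohomology $H^*_G(O)=H^*(BH)$ is spanned by algebraic cycles \cite{eg,to}, and these extend to $T_O$ by taking closures. So every class on $Z_n\cap\Sigma_j$ is obtained. Apply the exact sequences of \re{inj}.
\end{proof}

\section{The transfer principle}

\begin{thm}\label{main}
Let $n$ be admissible, and let $T_j$ be finitely many $n$-pointed incidence data, with classes $\alpha_j\in H^*_G(T_j)$. If
\[
\sum_j\sh(T_j,\alpha_j)=0\quad\text{in }H^*_G(Y^n),
\]
then for all $a_1,\dots,a_n\in H^*(X)$, ambient or not,
\[
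\sum_j\langle a_1,\dots,a_n\rangle_{T_j,\alpha_j}=0 .
\]
\end{thm}

\begin{proof}
By \re{shadow} and \re{inj}, $\sum_j\Gamma(T_j,\alpha_j)=0$. Pull this identity back, in equivariant cohomology with supports, by
\[
1\times s:Y^n\times\cp\longrightarrow Y^n\times U .
\]
The group acts freely on the source, with quotient $(Y^n)_B$. The preimage of $Z_n$ has quotient the fibered power $X\times_B\dots\times_BX$. So the result is an identity in the homology of that fibered power.

Since $\rho$ acts on the first factor and $s$ on the second, the pull-back commutes with $(\rho\times1)_*$. It takes $\vartheta_T$ to the pull-back of the Thom class by the section defining $X_T$, which is by definition $[X_T]^\vir$. The identity therefore reads
\[
\sum_j\rho_*\bigl(\alpha_j\cap[X_{T_j}]^\vir\bigr)=0 .
\]
Evaluate $a_1\otimes\dots\otimes a_n$ on it.
\end{proof}

\begin{cor}\label{qc}
Let $n=2$, or let $n=3$ and the unipotent radical of $P$ be abelian. For every $\beta$ there are classes $\alpha_O\in H^*_G(T_O)$, one for each orbit $O\subset Y^n$, such that
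\[
\mathrm{ev}_*\eu(V_\beta)=\sum_O\sh(T_O,\alpha_O).
\]
For any such classes, and all $a_i\in H^*(X)$,
\[
\langle a_1,\dots,a_n\rangle_\beta=\sum_O\int_{[X_{T_O}]^\vir}\alpha_O\prod_i\rho_i^*a_i .
\]
The same holds with descendants and any number of further ambient insertions.
\end{cor}

\begin{proof}
Apply \re{span} to the class $\Gamma$ of \re{data}(i), and then apply $i_*$. This gives the first equation, and \re{main} gives the second.
\end{proof}

The first equation is a finite linear problem which makes no reference to $X$. The second involves no stable maps, and the same finitely many loci $X_{T_O}$ serve for every $\beta$. If $B$ is a point and $s$ is general, they are smooth of the expected dimension by Bertini's theorem. For $n=3$, the corollary gives every structure constant of the small quantum product.

\begin{ex}
Here is a check against a known case. Let $Y=\Pj^m$ and $V=\co(m)$. Write $H^*_G(Y)=H^*_G[x]/(p(x))$, with $p$ monic of degree $m+1$, and $\eu(V)=mx+\lambda$. Put
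\[
E(x,y)=\prod_{i=0}^m\bigl(ix+(m-i)y+\lambda\bigr).
\]
The shadow of the space of 2-pointed lines, viewed as a correspondence, sends $f$ to the total residue
\[
\Res_x\frac{E(x,y)\,(f(x)-f(y))}{p(x)} .
\]
The term in $f(x)$ is the shadow of the datum \re{data}(iii), with $\alpha$ the product of the factors of $E$ having $0<i<m$. The term in $f(y)$ is $-m!$ times the shadow of the diagonal. So on a hypersurface $X$ of degree $m$ in $\Pj^m$,
\[
\langle a,b\rangle_1=\int_{X\times X}\alpha\,(a\otimes b)-m!\int_Xab .
\]
For primitive $a$ the first integral vanishes. This recovers the eigenvalue $-m!$ on the primitive cohomology; compare Sheridan \cite{sh}.
\end{ex}

\section{The vanishing cohomology}

In this section and the next, $B$ is a point and $X=X_u$ is nonempty. Let $U^\circ\subset U$ be the open set of transverse sections. The group $\pi=\pi_1(U^\circ,u)$ acts semisimply on $H^*(X)$ \cite[4.2.6]{de}, so
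\[
H^*(X)=\bigoplus_LM_L\otimes L,\qquad M_L=\Hom_\pi(L,H^*(X)),
\]
where $L$ runs over the irreducible representations which occur. Quantum multiplication by an ambient class commutes with $\pi$, so it acts on each $M_L$. The aim is to identify these actions.

Put $\ch=H^G_*(Z_2)$. As $\cx$ is smooth and proper over $U$, convolution makes $\ch$ an algebra over $R=H^*(BG)$, acting on $H^G_*(\cx)=H^*_G(Y)$; see Chriss-Ginzburg \cite[\S2.7]{cg}. Let $\mathfrak m\subset R$ be the augmentation ideal. Then $\ch$ also acts on $H^*(Y)=H^*_G(Y)/\mathfrak mH^*_G(Y)$.

The family $\cx\to U$ is a topological product near $u$. So forgetting the group and restricting to the fiber makes $\ch$ act on $H^*(X)$ by correspondences. Here $\mathfrak m$ acts by zero, and the restriction $H^*(Y)\to H^*(X)$ is $\ch$-linear.

\begin{lem}\label{conv}
{\rm (i)} The action of $\ch$ on $H^*_G(Y)$ is faithful.

{\rm (ii)} The image of $\ch$ in $\End H^*(X)$ is the whole commutant of $\pi$.
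\end{lem}

\begin{proof}
Push-forward from $\cx$ to $Y\times U$ is multiplication by $\eu(V)$. So for $\mu\in\ch$ and $b,c\in H^*_G(Y)$, the projection formula gives
\begin{equation}\label{adj}
\int_Y(\mu\cdot b)\,c\,\eu(V)=\int_{Y\times Y}(b\otimes c)\,i_*\mu .
\end{equation}
If $\mu$ acts by zero, then $i_*\mu=0$ by equivariant Poincar\'e duality, and $\mu=0$ by \re{inj}. This proves (i).

A class defined on the whole family restricts to a $\pi$-invariant class on $X\times X$. Conversely, let $\gamma\in H^*(X\times X)$ be invariant. Let $Z^\circ$ be the part of $Z_2$ over $U^\circ$. Choose a resolution $\tilde Z$ of its closure in $Z_2$ which is an isomorphism over $Z^\circ$. The global invariant cycle theorem \cite[4.1.1]{de}, applied to a smooth compactification of $\tilde Z$, extends $\gamma$ to $\tilde Z$. Pushing forward gives a class in $H_*(Z_2)$ which restricts to $\gamma$.

It remains to lift this class to $\ch$. The stabilizer of a point of $Y\times Y$ contains a maximal torus of $G$, so each orbit has only even cohomology. Since $Z_2$ is stratified by vector bundles over the orbits, $H_*(Z_2)$ is even. The spectral sequence from $R\otimes H_*(Z_2)$ to $\ch$ therefore degenerates, and $\ch\to H_*(Z_2)$ is onto.
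\end{proof}

For $c\in H^*(Y)$, choose an equivariant lift, and insert it at the third point of $\mbar_{0,3}(Y,\beta)$. By \re{data}(i) this defines an element of $\ch$. On $H^*(X)$ it acts as the coefficient of $q^\beta$ in $c\,*$. On $H^*(Y)$ it acts, by \re{adj}, as the same coefficient for the usual \emph{twisted quantum product} $*_V$. Further insertions give the big products at any ambient parameter in the same way. Put
\[
N=\{c\in H^*(Y)\mid c\eu(V)=0\}.
\]
This is the radical of the form $\int_Ybc\eu(V)$. By \re{adj}, the transpose of $\mu\in\ch$ is adjoint to $\mu$ for this form. So $N$ is an $\ch$-submodule, and in particular an ideal for $*_V$.

\begin{thm}\label{van}
The spaces $M_L$ are pairwise non-isomorphic simple $\ch$-modules.

{\rm (i)} If $L$ is trivial, $M_L$ is the ambient cohomology, and is isomorphic to $H^*(Y)/N$.

{\rm (ii)} If $L$ is nontrivial, $M_L$ is a composition factor of $N$. In particular, there are subspaces $N''\subset N'\subset N$ and an isomorphism $M_L\cong N'/N''$, all independent of $q$, which identify $c\,*$ with $c\,*_V$ for every $c\in H^*(Y)$ and at every ambient parameter.
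\end{thm}

\begin{proof}
The first assertion follows from \re{conv}(ii), since the commutant of $\pi$ is $\prod_L\End M_L$.

Next we show that every $M_L$ is a composition factor of $H^*(Y)$. By \re{conv}(i), $\ch$ is an $R$-subalgebra of the matrix algebra $\mathcal E=\End_RH^*_G(Y)$. The annihilator of $H^*(Y)$ in $\ch$ is $\mathfrak a=\ch\cap\mathfrak m\mathcal E$. By the Artin-Rees lemma,
\[
\mathfrak a^j\subset\ch\cap\mathfrak m^j\mathcal E\subset\mathfrak m\ch
\]
for large $j$. So the ideal $\mathfrak a$ acts nilpotently on $H^*(X)$, and it kills the simple module $M_L$. Now the finite-dimensional algebra $\ch/\mathfrak a$ acts faithfully on $H^*(Y)$, so as a module it embeds in a direct sum of copies of $H^*(Y)$. Each of its simple modules is therefore a composition factor of $H^*(Y)$.

To decide on which side of $N$ it lies, use the elements $\Gamma(Y\times Y,b\otimes c)$ from \re{data}(iii). They act on $H^*(Y)$ and $H^*(X)$ by
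\[
a\longmapsto\Bigl(\int_Yab\eu(V)\Bigr)c
\qquad\text{and}\qquad
a\longmapsto\Bigl(\int_Xab\Bigr)c
\]
respectively. They span all endomorphisms of $H^*(Y)/N$, which is thus simple. On $H^*(X)$ they commute with $\pi$ and have $\pi$-invariant image, so they kill $M_L$ for nontrivial $L$. Such an $M_L$ is therefore not $H^*(Y)/N$, and must be a factor of $N$. This proves (ii).

For trivial $L$, the restriction $H^*(Y)\to M_L$ is a nonzero map to a simple module, so it is onto. Its kernel is a maximal submodule contained in $N$, and hence equals $N$.
\end{proof}

The sum of the terms with $L$ nontrivial is the orthogonal complement of the ambient classes, that is, the \emph{vanishing cohomology}. Below, eigenvalues are taken in an algebraic closure of the fraction field of the Novikov ring.

\begin{cor}\label{eig}
Let $c\in H^*(Y)$.

{\rm (i)} Every eigenvalue of $c\,*$ on the vanishing cohomology is an eigenvalue of $c\,*_V$ on both $N$ and $H^*(Y)/N$.

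{\rm (ii)} A simple eigenvalue of $c\,*_V$ on $H^*(Y)$ has multiplicity at most one on the whole of $H^*(X)$.

{\rm (iii)} The vanishing cohomology is a sum of at most $\dim N$ irreducible representations of $\pi$.
\end{cor}

\begin{proof}
Part (iii), and the statement about $N$ in (i), are immediate from \re{van}. Any polynomial in $c\,*$ which kills the ambient class $1$ kills all of $H^*(X)$; this gives the rest of (i). Part (ii) follows from (i).
\end{proof}

Part (ii) is the kind of statement needed for the Property $\co$ of Galkin, Golyshev and Iritani \cite{ggi}, which asks for an eigenvalue to be simple and so cannot be checked on ambient classes alone.

\begin{rem}
By \re{span} and \re{conv}(ii), every monodromy invariant class on $X\times X$ is algebraic. This applies to the inverses of the hard Lefschetz isomorphisms, so $X$ satisfies the Lefschetz standard conjecture. That observation does not use the injectivity of $i_*$, and may well be known.
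\end{rem}

\section{Fano zero loci in a Grassmannian}

The ideal $N$ can be studied by hypergeometric methods. Let $Y=\Gr_k\C^a$, with tautological subbundle $S$, and put $\eta=c_1(S^*)$. Let $V$ be obtained by applying a polynomial functor to $S^*$, and let $w\in\mathbb N^k$ run over the weights of this functor, with multiplicity. If $x_1,\dots,x_k$ are the Chern roots of $S^*$, then $\eu(V)$ is the polynomial
\[
\epsilon(x)=\prod_ww\cdot x .
\]
Also $c_1(X)=\iota\eta$, where $\iota=a-\sum_ww_1$. Assume that $\iota\geq2$. The products are then polynomial in $q$, which may be given any nonzero complex value.

\begin{thm}\label{bethe}
Every eigenvalue of $\eta\,*$ on the vanishing cohomology of $X$ has the form $x_1+\dots+x_k$, where $x\in\C^k$ solves
\begin{equation}\label{be}
x_i^a=(-1)^{k-1}q\prod_w(w\cdot x)^{w_i}\qquad(i=1,\dots,k)
\end{equation}
and at least one $x_i$ is zero.
\end{thm}

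The proof uses the mirror theorem, which we recall first. Work equivariantly, with parameters $t_1,\dots,t_a$ for the torus of $\mathrm{GL}_a$ and $\lambda$ for the scalars. Define
\[
\Phi=1+\sum_{e>0,\;j\geq0}q^ez^{-j-1}\,\Gamma\bigl(\mbar_{0,2}(Y,e),\psi_2^j\bigr),
\]
acting on the equivariant cohomology of $Y$, with the second point as output. This is the twisted fundamental solution \cite{giv}. That is, if $D=\eta+zq\,\partial/\partial q$, then $D\Phi(c)=\Phi(\eta*_Vc)$ for constant $c$.

Multiplication by $\Delta(x)=\prod_{i<j}(x_i-x_j)$ identifies the equivariant cohomology of $Y$ with the alternating part of that of $(\Pj^{a-1})^k$. With values in the latter ring, put
\[
I=\sum_{d\in\mathbb N^k}q_1^{d_1}\cdots q_k^{d_k}\,
\frac{\prod_w\prod_{j=1}^{w\cdot d}(w\cdot x+\lambda+jz)}
{\prod_{i,l}\prod_{j=1}^{d_i}(x_i-t_l+jz)},
\]
expanded in $z^{-1}$, and put $D_i=x_i+zq_i\,\partial/\partial q_i$. For a polynomial $f$ in $k$ variables, write $I[f]$ for the series $f(D_1,\dots,D_k)I$ evaluated at $q_1=\dots=q_k=(-1)^{k-1}q$. Extend this notation linearly over $\Lambda=\C[t,\lambda,z,q]$.

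\begin{thm}[\cite{bck,cks}; see also \cite{ck,we}]\label{mirror}
For $\iota\geq2$, $\Delta\,\Phi(1)=I[\Delta]$. \qed
\end{thm}

\begin{proof}[Proof of \re{bethe}]
Comparing coefficients shows that
\[
\prod_l(D_i-t_l)\,I=q_i\prod_w\prod_{j=1}^{w_i}\Bigl(\sum_hw_hD_h+\lambda+jz\Bigr)I .
\]
The right side has order $a-\iota<a$. By induction on the order, the $\Lambda$-module $\mathcal M$ of all $I[f]$ is spanned by the $I[x^m]$ with $0\leq m_i<a$. These are independent, since they reduce to $x^m$ modulo $q$. Hence $\mathcal M$ is free. Its reduction modulo $t,\lambda,z$ is the ring $\mathcal B$ obtained from $\C[q,x]$ by imposing \re{be}. Under this reduction $I[f]$ becomes $f$, and $D$ becomes multiplication by $\sum x_i$. The same is true after specializing to $t=0$ and either $\lambda=0$ or $\lambda=-z$.

We claim that the alternating part $\mathcal M^-$ is the $\Lambda$-span of the series $\Delta\Phi(c)$. Both modules are free of rank $\binom ak$ and stable under $D$, and both contain $I[\Delta]$ by \re{mirror}. Over $\C(t,\lambda)$, the powers of $\eta$ span the cohomology of $Y$, because $\eta$ takes distinct values at the fixed points. So over $\C(t,\lambda)[z][[q]]$, both modules are spanned by the $D^jI[\Delta]$.

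Consider the matrix which expresses the $I[\Delta\sigma]$ in terms of the $\Delta\Phi(\sigma)$, where $\sigma$ runs over the Schur basis. By the last paragraph, it is polynomial in $z$ at each order in $q$. It has no denominators in $t$ or $\lambda$, since neither $I$ nor $\Phi^{-1}$ has any. It is homogeneous, with $q$ of positive degree, and is the identity modulo $q$. So it and its inverse have entries in $\Lambda$, which proves the claim.

Now set $t=\lambda=0$. For $c\in H^*(Y)$ write $\Delta\Phi(c)=I[f_c]$. By the claim, $c\mapsto f_c|_{z=0}$ is an isomorphism from $H^*(Y)[q]$ to the alternating part of $\mathcal B$, and it carries $\eta\,*_V$ to $\sum x_i$.

Suppose that $c\in N$. The coefficients of $\Phi$ lie in $\ch$, so they preserve $N$. Hence $\epsilon(x)I[f_c]=0$. Let $I'$ be the series obtained by setting $\lambda=-z$ instead of $\lambda=0$. Term by term,
\[
\epsilon(x)\,I=\epsilon(D_1,\dots,D_k)\,I',
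\]
since on both sides the numerator is $\prod_w\prod_{j=0}^{w\cdot d}(w\cdot x+jz)$. Thus $I'[f_c\,\epsilon]=0$. Reducing modulo $z$ gives $\epsilon\,f_c|_{z=0}=0$ in $\mathcal B$.

So for each value of $q$, the space $N$ embeds in a module over $\mathcal B/(\epsilon)$. Every eigenvalue on $N$ is therefore $\sum x_i$ at a solution of \re{be} where some $w\cdot x$ vanishes. This weight $w$ is nonzero, as $X$ is nonempty, and \re{be} forces $x_i=0$ whenever $w_i>0$. Finally, \re{van}(ii) transfers the conclusion from $N$ to the vanishing cohomology.
\end{proof}

\begin{ex}
Let $X$ be the variety of lines on a general hypersurface of degree $m$ in $\Pj^{a-1}$. Then $k=2$, $V=\Sym^mS^*$ and $\iota=a-\binom{m+1}2$. Suppose that $\iota\geq2$, and put $x_2=0$ in \re{be}. It follows that every nonzero eigenvalue $\mu$ of $\eta\,*$ on the vanishing cohomology satisfies
\[
\mu^{\iota}=-\,1^12^23^3\cdots m^m\,q .
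\]
The generalized eigenspaces for all other nonzero eigenvalues consist of ambient classes.
\end{ex}

\section{Degeneracy loci and Brill-Noether varieties}

Let $s:E\to F$ be a map of bundles of ranks $a$ and $b$ on $B$. Put $\delta=a-b$, and fix $0<k<a$. Take
\[
G=\mathrm{GL}_a\times\mathrm{GL}_b,\quad U=\Hom(\C^a,\C^b),\quad Y=\Gr_k\C^a,\quad V=\Hom(S,\C^b).
\]
Then $X\subset\Gr_kE$ is the variety of $k$-dimensional subspaces of the kernels of $s$. As before it is assumed to be cut out transversely, and $\eta=c_1(S^*)$.

For $k\leq w\leq a$, let $T_w$ parametrize a $w$-dimensional subspace $W\subset\C^a$ together with $k$-dimensional subspaces $S_1,\dots,S_n\subset W$. With the bundle $\Hom(W,\C^b)$, it is an $n$-pointed incidence datum. The locus $X_{T_w}$ is where $W\subset\ker s$.

\begin{thm}\label{deg}
For all $n$ and $e$ there are polynomials $Q_w$ in the Chern classes of $S_1,\dots,S_n$, $W$, $E$ and $F$ such that $\mathrm{ev}_*\eu(V_e)=\sum_w\sh(T_w,Q_w)$. For any such polynomials, and all $a_i\in H^*(X)$,
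\[
\langle a_1,\dots,a_n\rangle_e=\sum_w\int_{[X_{T_w}]^\vir}Q_w\prod_i\rho_i^*a_i .
\]
The same holds with descendants.
\end{thm}

\begin{proof}
The orbits in $U$ are indexed by rank, and $X_u=\Gr_k(\ker u)$ is a Schubert variety in $Y$. So condition (B) holds. By \re{main}, it suffices to show that the classes $\Gamma(T_w,Q)$ span $H^G_*(Z_n)$.

Such a class is supported where $\dim\ker u\geq w$. On the stratum where equality holds, it restricts to $Q$ with $W=\ker u$. The stabilizer of $u$ has as Levi factor the product of the general linear groups of the kernel, image and cokernel of $u$. So the equivariant cohomology of this stratum of $Z_n$ is generated by the Chern classes of these three bundles and of the $S_i$. Those of the image and cokernel are polynomials in those of $W$, $E$ and $F$. Every class on the stratum is therefore obtained, and the exact sequences of \re{inj} finish the proof.
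\end{proof}

When $\delta\geq0$, the 2-point invariants have a closed form. A line in $Y$ consists of the subspaces lying between some $A$ of dimension $k-1$ and some $W\supset A$ of dimension $k+1$. So $\mbar_{0,2}(X,1)$ is the locus of diagrams
\[
A\subset S_1,S_2\subset W\subset\ker s .
\]
Let $\mathsf L$ be the operator on $H^*(X)$ defined by its virtual class.

\begin{thm}\label{chev}
For all $c\in H^*(X)$,
\[
\eta*c=
\begin{cases}
\eta\,c+q\,\mathsf Lc&\text{if }\delta>0,\\[4pt]
\eta\,c+\dfrac{q}{1+(-1)^kq}\,\mathsf Lc&\text{if }\delta=0 .
\end{cases}
\]
\end{thm}

\begin{proof}
Put $\Gamma_e=\Gamma(\mbar_{0,2}(Y,e),1)$. By the divisor axiom, the coefficient of $q^e$ in $\eta\,*$ is given by $e\Gamma_e$. This class has complex dimension $\dim\cx+e\delta-1$.

Let $O_j\subset Y\times Y$ be the orbit where $\dim(S_1+S_2)=k+j$. It has dimension $\dim Y+j(a-j)$, and $K_{O_j}$ has corank $(k+j)b$. So the total space of $K_{O_j}$ has dimension $\dim\cx+j(\delta-j)$. The subspaces along a genus 0 curve of degree $e$ span at most $h^0(S^*)=k+e$ dimensions, so $\Gamma_e$ is supported where $j\leq e$.

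If $\delta>0$ and $e\geq2$, then $j(\delta-j)<e\delta-1$ for $0\leq j\leq e$. Hence $\Gamma_e=0$, which settles the first case.

If $\delta=0$, only the strata with $j\leq1$ are large enough to contribute. Since $\Gamma_1$ restricts to the fundamental class of $K_{O_1}$, we have $\Gamma_e=m_e\Gamma_1+\gamma_e$, where $m_e\in\mathbb Q$ and $\gamma_e$ comes from the diagonal $\cx\subset Z_2$. Push forward to the first factor $\cx$. This kills $\Gamma_e$ and $\Gamma_1$, because their Thom classes are pulled back from the 1-pointed spaces. So $\gamma_e=0$.

To find $m_e$, work near a point of $U$ whose kernel has dimension $k+1$. There $\cx$ is locally the product of a smooth base with the total space of $\co(-1)^{k+1}$ over $\Pj^k$. By \cite{kkp}, $\Gamma_e$ is the push-forward of the virtual class of $\mbar_{0,2}(\cx,e)$. So $m_e$ is the local invariant $\langle h^k,h^k\rangle_e$ of this bundle, where $h$ is the hyperplane class. Lee, Lin and Wang \cite[Theorem 3.1]{llw} show that it equals $(-1)^{(e-1)(k+1)}/e$. Summing $e\,m_eq^e$ gives the result.
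\end{proof}

Now let $C$ be a general curve of genus $g$, and let $B$ be its Jacobian of degree $d$. There is a map $E\to F$ on $B$ with $\delta=d-g+1$, $c(E)=\exp(-\theta)$ and $c(F)=1$, whose locus $X$ for $k=r+1$ is $G^r_d$ \cite[IV \S3, VII \S4]{acgh}. By Gieseker's theorem \cite{gie}, all these loci are cut out transversely. Every rational curve in $G^r_d$ lies in a fiber over $B$, so the invariants above are the ordinary ones.

\begin{cor}\label{bn}
{\rm (i)} For all $g,r,d,n,e$ and all $a_i\in H^*(G^r_d)$,
\[
\langle a_1,\dots,a_n\rangle_e=\sum_{s\geq r}\int Q_{s+1}\prod_i\rho_i^*a_i .
\]
The integral is over the smooth variety of series $g^s_d$ with $n$ subseries of dimension $r$. The $Q_{s+1}$ are the polynomials of \re{deg}, with $c(E)=\exp(-\theta)$ and $c(F)=1$.

{\rm (ii)} For all $c\in H^*(G^r_d)$, the product $\eta*c$ equals $\eta c+q\,\mathsf Lc$ if $d\geq g$. It equals $\eta c+q\,\mathsf Lc/(1-(-1)^rq)$ if $d=g-1$. \qed
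\end{cor}

\begin{rem}
For $r=0$, part (ii) is due to Bertram and Thaddeus \cite{bt}, who also found a formula of type (i) for three points and $e\leq2$. Rational coefficients cannot be avoided. Indeed, their degree 2 formula gives $\langle\eta,\eta,\eta^4\rangle_2=1125/2$ on the eighth symmetric product of a curve of genus 10.
\end{rem}

\section{Relation with other work}

Several familiar ideas meet in the argument above. That a quantum product should reduce to classical intersection numbers on auxiliary varieties is the method of \cite{bt}. It is also the theme of the theorem of Buch, Kresch and Tamvakis \cite{bkt} on Grassmannians. Stratifying the fibered powers of a universal zero locus by vector bundles is a standard device in the study of algebraic cycles; see Voisin \cite{vo} and Fu, Laterveer and Vial \cite{flv}.

Quantum multiplication was placed in a convolution algebra by Braverman, Maulik and Okounkov \cite{bmo}, in their work on the Springer resolution. The faithfulness of the polynomial representation of such algebras is a basic fact of geometric representation theory \cite{cg}, studied in a setting close to ours by Sauter \cite{sa}. From this viewpoint $X$ and $Y$ are the general fiber and the zero fiber of $\cx\to U$, and \re{van} is a Springer correspondence for that map.

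The step taken here is to lift the twisted invariants of $Y$ to the spaces $Z_n$, and to show that the lift is unique. The scalars are essential for this. Without equivariance, $i_*$ already has the kernel $N$ when $n=1$, and by \re{van} this is exactly where the vanishing cohomology is recorded.

Finally, \re{main} is false without some hypothesis on $n$. Let $h=\dim H^*(Y)+1$ and $n=2h$. For each permutation $\sigma$ of $h$ letters, let $T_\sigma\subset Y^h\times Y^h$ be its graph, equipped with the sum of the $h$ pull-backs of $V$. The alternating sum of the shadows $\sh(T_\sigma,1)$ vanishes, because the $h$th exterior power of $H^*_G(Y)$ is zero. On $X$, with $B$ a point, the same sum is the antisymmetrizer on $H^*(X)^{\otimes h}$. This is nonzero as soon as $X$ has $h$ independent even classes. The big quantum cohomology of a general zero locus, in the non-ambient directions, will therefore need a further idea.

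\end{document}
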